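\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}


\begin{document}

\title[Easton's theorem with Woodin cardinals]{A short proof of Easton's theorem with Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

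\begin{abstract}
Cody proved that, under $\GCH$, any Easton function $F$ can be made the continuum function on the regular cardinals while preserving cofinalities and a given Woodin cardinal closed under $F$. I give a short proof that uses no Sacks forcing, fusion, tuning forks or homogeneity. The forcing is built from Cohen posets and their reduced powers. The embeddings to be lifted have critical point $\kappa$ and a degree of strength that is Mahlo in the target model but has cofinality $\kappa^+$ in $V$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{Easton function} is a nondecreasing class function $F$ from the regular cardinals to the cardinals with $\cf(F(\gamma))>\gamma$ for all $\gamma$. Over a model of $\GCH$, every such function can be forced to be the continuum function on the regular cardinals \cite{Easton}. Large cardinals need not survive this. A measurable cardinal, for instance, cannot be the first place where $\GCH$ fails. One therefore asks which Easton functions are compatible with a given large cardinal.

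Menas \cite{Menas} treated supercompact cardinals, and Friedman and Honzik \cite{FH} treated strong cardinals, in both cases for locally definable $F$. Cody \cite{Cody} showed that for a Woodin cardinal no definability assumption is needed. Call an ordinal $\alpha$ \emph{closed under $F$} if $F(\gamma)<\alpha$ for all regular $\gamma<\alpha$.

\begin{theorem}[Cody]\label{main}
Assume $\GCH$. Let $F$ be an Easton function and let $\delta$ be a Woodin cardinal closed under $F$. Then some cofinality-preserving forcing extension satisfies that $\delta$ is Woodin and that $2^\gamma=F(\gamma)$ for all regular $\gamma$.
\end{theorem}

The task is to lift an embedding $j:V\to M$, with critical point $\kappa$ and $V_\theta\subseteq M$, through an iteration $\P$. There are two obstacles. First, one needs an $M$-generic filter for $j(\P_\kappa)$, although $\P$ may act at every regular cardinal near $\theta$. Cody takes $\theta$ of cofinality $\kappa^+$, builds a master condition for the forcing below $\theta$, and moves it into the generic filter by an automorphism. Second, one must lift through the forcing that adds $F(\kappa)$ subsets to $\kappa$. For this Cody, following \cite{FH}, uses products of generalized Sacks forcing and the tuning fork method of Friedman and Thompson \cite{FT}. Fusion arguments are then needed for the lifting, for cardinal preservation, for the closure of the target model, and for an analogue of Easton's Lemma.

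The simplest earlier treatment that I know is due to Dimopoulos \cite{Dim}. He observes that it is enough to consider functions $\delta\to\delta$ from the ground model, and I use this reduction. He keeps the Sacks forcing and refers to \cite{Cody,FT} for the tuning fork argument. For the first obstacle he takes $\theta$ inaccessible and diagonalizes against $\kappa^+$ maximal antichains of the tail of $j(\P_\kappa)$. That tail has at least $\theta$ maximal antichains, so this step needs a further argument.

Here each obstacle is removed by one short lemma.
\begin{enumerate}
\item Passing to a hull makes $\theta$ Mahlo in $M$ and of cofinality $\kappa^+$ in $V$ (Lemma~\ref{embedding}). The first property makes the given filter $M$-generic below $\theta$. The second allows the rest of the filter to be built in $\kappa^+$ steps.
\item Subsets of $\kappa$ are added by Cohen forcing, and next to it I force with its reduced power modulo bounded sets. This factor is ${\leq}\kappa$-closed (Lemma~\ref{reduced}), so it behaves like Cohen forcing at $\kappa^+$. Applying $j$ to its generic filter and evaluating at $\theta$ gives a generic filter for the image of the Cohen forcing.
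\end{enumerate}

Several ingredients are borrowed. Iterating Easton products between closure points of $F$ goes back to \cite{Menas}. The use of an auxiliary forcing to supply a generic filter for the image of Cohen forcing is Woodin's idea, as is the surgery then performed on that filter (see \cite[Section 25]{Handbook}). Woodin's auxiliary forcing is an ultrapower of Cohen forcing by a normal measure, and the reduced power is a variant that does not depend on the embedding. Such filters are prepared in advance in \cite{GS,Cummings}, and surgery is applied to Easton functions in \cite{CFH}. The argument for genericity at a cardinal that is Mahlo only in $M$ is familiar from superstrong embeddings \cite{Friedman}. The contribution of this paper is the combination of (1) and (2).

The forcing depends only on $F$, so the proof also gives the global form of the theorem, which Cody noted as well.

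\begin{corollary}\label{global}
Under $\GCH$, each Easton function $F$ is realized in a cofinality-preserving extension that preserves every Woodin cardinal closed under $F$.
\end{corollary}

\section{Preliminaries for the Proof of Theorem \ref{main}}

The four Facts below are textbook results. Everything else is proved in full. As usual, $\Add(\gamma,\lambda)$ consists of the partial functions from $\gamma\times\lambda$ to $2$ of size less than $\gamma$, and $p\leq q$ means that $p$ is stronger than $q$.

\subsection{Lifting embeddings}

See \cite[Sections 8, 9 and 15]{Handbook} for the next two facts.

\begin{fact}\label{lifting}
Let $j:W\to N$ be an elementary embedding of transitive models of $\ZFC$, and let $G$ be $W$-generic for $\P\in W$.
\begin{enumerate}
\item If $H\subseteq j(\P)$ is $N$-generic and $j[G]\subseteq H$, then $j$ lifts to an elementary embedding $W[G]\to N[H]$.
\item Suppose that $I\in W$, that $\Sigma\subseteq j(I)$, and that every element of $N$ is $j(h)(s)$ for some $s\in\Sigma$ and some $h\in W$ with domain $I$. Then the same holds for any lift as in (1), with $h\in W[G]$.
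\item If in addition $\P$ is ${\leq}|I|$-distributive in $W$, then $j[G]$ generates an $N$-generic filter for $j(\P)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{closure}
If $M$ is an inner model with $M^\kappa\subseteq M$, and $G$ is $V$-generic for a poset in $M$ that is $\kappa^+$-c.c.\ in $V$, then $M[G]^\kappa\subseteq M[G]$ in $V[G]$.
\end{fact}

\subsection{Easton support}

An Easton support iteration takes direct limits at inaccessible stages and inverse limits at the other limit stages. See \cite[Chapters 15, 16 and 21]{Jech} and \cite[Section 7]{Handbook} for the following.

\begin{fact}\label{easton}
Let $\P$ be an Easton support iteration.
\begin{enumerate}
\item If $\theta$ is Mahlo and $|\P_\eta|<\theta$ for all $\eta<\theta$, then $\P_\theta$ is $\theta$-c.c.
\item Suppose that $|\P_\eta|\leq\eta^+$, that $\nu\leq\eta$, and that all iterands from stage $\eta$ on are forced to be ${<}\nu$-closed. Then $\P_\eta$ forces that the rest of $\P$ is ${<}\nu$-closed.
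\item (Easton's Lemma) For regular $\gamma$, a ${\leq}\gamma$-closed poset remains ${\leq}\gamma$-distributive after $\gamma^+$-c.c.\ forcing.
\end{enumerate}
\end{fact}

\subsection{Embeddings below a Woodin cardinal}

A cardinal $\delta$ is \emph{Woodin} if each $f:\delta\to\delta$ has a closure point $\kappa<\delta$ that is the critical point of some $j:V\to M$ with $V_{j(f)(\kappa)}\subseteq M$.

\begin{fact}[{\cite[Section 26, especially Theorem 26.14]{Kanamori}}]\label{woodin}
The embeddings in this definition may be taken to come from extenders in $V_\delta$, so whether $\delta$ is Woodin depends only on $V_{\delta+1}$. If $\delta$ is Woodin, then $\delta$ is Mahlo, and for each $A\subseteq V_\delta$ there are stationarily many $\kappa<\delta$ with the following property. For every $\rho\in(\kappa,\delta)$ there is an extender embedding $i:V\to N$ with critical point $\kappa$ such that $i(\kappa)>\rho$, $V_\rho\subseteq N$ and $i(A)\cap V_\rho=A\cap V_\rho$.
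\end{fact}

\begin{lemma}\label{embedding}
Assume the hypotheses of Theorem \ref{main} and let $f:\delta\to\delta$. There are $\kappa<\theta<\delta$, both closed under $F$ and $f$, and $j:V\to M$ with critical point $\kappa$, such that:
\begin{enumerate}
\item $\theta<j(\kappa)$, $V_\theta\subseteq M$, $j(F)\restrict\theta=F\restrict\theta$ and $j(f)\restrict\theta=f\restrict\theta$;
\item $M=\{j(h)(a,\theta)\mid h\in V,\ \dom(h)=V_\kappa\times\kappa,\ a\in V_\theta\}$;
\item $\theta$ is Mahlo in $M$ and has cofinality $\kappa^+$ in $V$;
\item $M^\kappa\subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact \ref{woodin} to a set $A$ coding $F\restrict\delta$ and $f$. From the resulting stationary set choose $\kappa<\rho$, both closed under $F$ and $f$. Then $\rho$ is measurable and hence Mahlo. Let $i:V\to N$ be given by the Fact for $\kappa$ and $\rho$. For $\alpha<\rho$ put
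\[
X_\alpha=\{i(h)(a,\rho)\mid h\in V,\ \dom(h)=V_\kappa\times\kappa,\ a\in V_\alpha\}.
\]
These classes increase continuously. Each contains $\rho$ and includes $V_\alpha$ and the range of $i$. For limit $\alpha$ the Tarski--Vaught test gives $X_\alpha\prec N$.

An element of $X_\alpha\cap V_\rho$ can be represented by a function $h$ into $V_\kappa$, and there are only $\kappa^+$ such functions. Thus $|X_\alpha\cap V_\rho|<\rho$, and so $X_\alpha\cap V_\rho=V_\alpha$ for a club of $\alpha<\rho$. Choose $\theta>\kappa$ in this club, of cofinality $\kappa^+$ and closed under $F$ and $f$. Let $\pi:X_\theta\to M$ be the transitive collapse, and let $j=\pi\circ i$. Then $\pi$ fixes $V_\theta$ pointwise and $\pi(\rho)=\theta$. This gives (1) and (2), and it gives (3) because $\rho$ is Mahlo in $N$.

For (4), consider a sequence $\langle j(h_\xi)(a_\xi,\theta)\mid\xi<\kappa\rangle$. It can be computed in $M$ from $j(\langle h_\xi\mid\xi<\kappa\rangle)\restrict\kappa$ and $\langle a_\xi\mid\xi<\kappa\rangle$. The latter is in $V_\theta$ since $\cf(\theta)>\kappa$.
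\end{proof}

\subsection{A reduced power of Cohen forcing}

Let $\kappa$ be inaccessible and let $\A=\Add(\kappa,\lambda)$. Write $\A^*$ for the set of all functions $s:\kappa\to\A$, preordered by
\[
s\leq t\iff s(\alpha)\leq t(\alpha)\text{ for all sufficiently large }\alpha<\kappa.
\]

\begin{lemma}\label{reduced}
$\A^*$ is ${\leq}\kappa$-closed.
\end{lemma}

\begin{proof}
Let $\langle s_\xi\mid\xi<\tau\rangle$ be descending, where $\tau\leq\kappa$. Let $E$ be the set of $\nu<\kappa$ such that $\langle s_\xi(\alpha)\mid\xi<\min(\nu,\tau)\rangle$ is descending for every $\alpha\in[\nu,\kappa)$. This is a club containing $0$. For $\alpha<\kappa$, let $\nu$ be the largest element of $E$ with $\nu\leq\alpha$, and put
\[
s(\alpha)=\bigcup\{s_\xi(\alpha)\mid\xi<\min(\nu,\tau)\}\in\A.
\]
Then $s(\alpha)\leq s_\xi(\alpha)$ whenever $E$ meets $(\xi,\alpha]$. So $s$ is a lower bound.
\end{proof}

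\section{Proof of Theorem \ref{main}}

\subsection{The forcing and the continuum function}

Let $C$ be the closed unbounded class consisting of $\omega$ and the limit cardinals closed under $F$. For $\eta\in C$ let $\bar\eta$ be the next element of $C$. Let $\P$ be the Easton support class iteration that is trivial at stages outside $C$ and that forces at $\eta\in C$ with the Easton support product
\[
\Q_\eta=\prod\{\R_\gamma\mid\eta\leq\gamma<\bar\eta,\ \gamma\text{ regular}\},
\]
as computed in $V^{\P_\eta}$. Here $\R_\gamma=\Add(\gamma,F(\gamma))$, with one exception: if $\eta$ is inaccessible, then
\[
\R_{\eta^+}=\Add(\eta^+,F(\eta^+))\times\Add(\eta,F(\eta))^*.
\]

Each $\R_\gamma$ is ${<}\gamma$-closed, by Lemma \ref{reduced} in the exceptional case. With the usual conventions on names, induction and $\GCH$ give $|\P_\eta|\leq\eta^+$ for $\eta\in C$, and $\P_\eta\subseteq V_\eta$ for regular $\eta\in C$. By Fact \ref{easton}(2) the tails of $\P$ are increasingly closed, so $\P$ preserves $\ZFC$. Let $G$ be $V$-generic for $\P$, and write $G_\eta$ for its restriction to $\P_\eta$.

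Given a regular $\gamma$, let $\eta\leq\gamma$ be the largest element of $C$ up to $\gamma$, and split $\Q_\eta$ as $\Q_{[\eta,\gamma]}\times\Q_{(\gamma,\bar\eta)}$. Let $W_\gamma\subseteq V[G]$ be the extension of $V$ by $\P_\eta*\dot\Q_{[\eta,\gamma]}$. The next lemma is Easton's analysis, which the extra factors do not disturb.

\begin{lemma}\label{arithmetic}
For each regular $\gamma$, the poset $\P_\eta*\dot\Q_{[\eta,\gamma]}$ is $\gamma^+$-c.c.\ and has size at most $F(\gamma)$, and the rest of $\P$ is ${\leq}\gamma$-distributive over $W_\gamma$. Hence $\P$ preserves cofinalities and forces $2^\gamma=F(\gamma)$ for all regular $\gamma$.
\end{lemma}

\begin{proof}
Argue by induction on $\gamma$. The statement at a regular $\nu$ implies that no larger regular cardinal acquires cofinality $\nu$. So the regular cardinals up to and including $\gamma$ remain regular in $V[G]$. Since $|\P_\eta|\leq\gamma$ and $F(\gamma)^\gamma=F(\gamma)$, counting names gives the bound on size.

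I claim that $\gamma^{<\gamma}=\gamma$ in $V[G_\eta]$. If $|\P_\eta|<\gamma$, this follows from $\GCH$ by counting names. Otherwise either $\gamma=\eta$, or $\eta$ is singular and $\gamma=\eta^+$. For regular $\nu<\eta$ we have $F(\nu)<\eta$, so the inductive hypothesis gives $2^\nu<\eta$ and $\gamma^\nu=\gamma$ in $W_\nu$. The same holds in $V[G_\eta]$, which has no further $\nu$-sequences of ordinals. This settles the case $\gamma=\eta$. In the singular case it gives $2^\eta=\eta^{\cf(\eta)}\leq\gamma$, and the claim follows.

A condition in $\Q_{[\eta,\gamma]}$ amounts to a partial function into $2$ of size less than $\gamma$. This includes a coordinate in $\Add(\eta,F(\eta))^*$, which has size at most $\eta$ and occurs only if $\gamma>\eta$. Two conditions that agree on their common domain are compatible. By the claim and the $\Delta$-system lemma, $\Q_{[\eta,\gamma]}$ is $\gamma^+$-c.c.\ in $V[G_\eta]$, and so $\P_\eta*\dot\Q_{[\eta,\gamma]}$ is $\gamma^+$-c.c. The factor $\Q_{(\gamma,\bar\eta)}$ is ${\leq}\gamma$-closed in $V[G_\eta]$, hence ${\leq}\gamma$-distributive in $W_\gamma$ by Easton's Lemma. The iteration from stage $\bar\eta$ on is ${\leq}\gamma$-closed. This completes the induction, and shows that cofinalities are preserved.

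Finally, $\R_\gamma$ adds $F(\gamma)$ subsets to $\gamma$. All subsets of $\gamma$ lie in $W_\gamma$, and there are at most $F(\gamma)^\gamma=F(\gamma)$ nice names for them.
\end{proof}

Note that $\delta\in C$. By Lemma \ref{arithmetic}, $\delta$ remains inaccessible and the forcing from stage $\bar\delta$ on does not change $V_{\delta+1}$. By Fact \ref{woodin}, it remains to show that $\delta$ is Woodin in $V'=V[G_{\bar\delta}]$. The main step concerns ground model functions.

\begin{lemma}\label{mainlemma}
Each $f:\delta\to\delta$ in $V$ has a closure point $\kappa<\delta$, not depending on $G$, such that in $V'$ there is an elementary embedding $j:V'\to N'$ with critical point $\kappa$ and $(V')_{j(f)(\kappa)}\subseteq N'$.
\end{lemma}

Take $\kappa$, $\theta$ and $j:V\to M$ from Lemma \ref{embedding}. The next three subsections prove Lemma \ref{mainlemma} by lifting $j$. All constructions take place in $V'$.

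\subsection{Lifting $j$ through $\P_\kappa$}

In $M$, factor $j(\P_\kappa)$ at stage $\theta$ as $\tP_\theta*\dot\P_\tail$. Since $\theta$ is Mahlo in $M$ and $V_\theta\subseteq M$, the inaccessible $\mu\in C$ are unbounded in $\theta$. For such $\mu<\theta$ the iteration $\P_\mu$ is defined from $V_\mu$ and $F\restrict\mu$, so it is also the $\mu$-th stage of $j(\P_\kappa)$. Thus $\tP_\theta$ is the direct limit of these $\P_\mu$, and it is $\theta$-c.c.\ in $M$ by Fact \ref{easton}(1).

Let $\tG_\theta$ be the union of the corresponding filters $G_\mu$. A maximal antichain of $\tP_\theta$ that lies in $M$ is contained in some $\P_\mu$, is maximal there, and so meets $G_\mu$. Therefore $\tG_\theta$ is $M$-generic.

By Lemma \ref{arithmetic}, each such $\mu$ remains inaccessible, and each of its bounded subsets in $V'$ has a $\P_\mu$-name in $V_\mu$. Every element of $(V')_\mu$ is coded by such a subset. Hence
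\begin{equation}\label{strength}
(V')_\theta\subseteq M[\tG_\theta].
\end{equation}
Also, $M[\tG_\theta]$ is closed under $\kappa$-sequences in $V'$. Indeed, every $\kappa$-sequence of ordinals lies in $W_\kappa$, which is an extension by a $\kappa^+$-c.c.\ poset in $V_\theta$. By Fact \ref{closure} the sequence lies in the corresponding extension of $M$, which is included in $M[\tG_\theta]$. The poset $\P_\tail$ is ${<}\theta$-closed in $M[\tG_\theta]$, and so it is ${\leq}\kappa$-closed in $V'$.

Fix a cofinal set $B\subseteq\theta$ of size $\kappa^+$. For $\beta\in B$ and $h:V_\kappa\times\kappa\to V_{\kappa+1}$ in $V$, let $D_{h,\beta}$ be the intersection of all dense open subsets of $\P_\tail$ that have a $\tP_\theta$-name of the form $j(h)(a,\theta)$ with $a\in V_\beta$. This family belongs to $M[\tG_\theta]$ and has size less than $\theta$ there, so $D_{h,\beta}$ is dense. Every dense open subset of $\P_\tail$ in $M[\tG_\theta]$ has a name in $j(V_{\kappa+1})$, and hence includes some $D_{h,\beta}$ by Lemma \ref{embedding}(2).

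By $\GCH$ in $V$ there are only $\kappa^+$ pairs $(h,\beta)$. So there is a descending $\kappa^+$-sequence in $\P_\tail$ that meets every $D_{h,\beta}$. It generates an $M[\tG_\theta]$-generic filter $K$. Conditions in $\P_\kappa$ are fixed by $j$, so $j[G_\kappa]\subseteq\tG_\theta*K$, and $j$ lifts to
\[
j:V[G_\kappa]\to N=M[\tG_\theta][K].
\]
By Fact \ref{lifting}(2), each element of $N$ is $j(h)(a,\theta)$ for some $a\in V_\theta$ and some $h\in V[G_\kappa]$ with domain $V_\kappa\times\kappa$.

\subsection{Lifting $j$ through $\Add(\kappa,F(\kappa))$}

Let $\A=\Add(\kappa,F(\kappa))$, as computed in $V[G_\kappa]$. Since $\kappa\in C$ is inaccessible, stage $\kappa$ provides $V[G_\kappa]$-generic filters $g\subseteq\A$ and $H\subseteq\A^*$. I also write $g$ for the generic function $\kappa\times F(\kappa)\to2$.

Because $\kappa\leq\theta<j(\kappa)$, the map $s\mapsto j(s)(\theta)$ from $\A^*$ to $j(\A)$ preserves order. So the image of $H$ is directed. I claim that it meets each dense open $D\subseteq j(\A)$ in $N$. Write $D=j(h)(a,\theta)$, where all values of $h$ are dense open in $\A$. For $\alpha<\kappa$ the set
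\[
E(\alpha)=\bigcap_{b\in V_\alpha}h(b,\alpha)
\]
is dense, as $\A$ is ${<}\kappa$-closed and $|V_\alpha|<\kappa$. The functions $s$ with $s(\alpha)\in E(\alpha)$ for all $\alpha$ are therefore dense in $\A^*$, and $H$ contains one of them. For this $s$ we have $j(s)(\theta)\in j(E)(\theta)\subseteq D$, as claimed. Hence
\[
c=\bigcup_{s\in H}j(s)(\theta):j(\kappa\times F(\kappa))\to2
\]
is an $N$-generic function for $j(\A)$.

Now apply Woodin's surgery. Define $c'$ by setting $c'(j(z))=g(z)$ for $z\in\kappa\times F(\kappa)$, and letting $c'$ agree with $c$ elsewhere. To see that $c'$ is also $N$-generic, let $A\in N$ be a maximal antichain of $j(\A)$. Write $A=j(h)(a,\theta)$, where all values of $h$ are maximal antichains of $\A$. By the $\kappa^+$-c.c., there is an injection $e:\kappa\to\kappa\times F(\kappa)$ in $V[G_\kappa]$ whose range $x$ includes the domain of every condition in every value of $h$. Then $\dom(p)\subseteq j(x)$ for all $p\in A$.

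The points of $j(x)$ in the range of $j$ are the points $j(e(\alpha))=j(e)(\alpha)$ for $\alpha<\kappa$. So on $j(x)$ the functions $c$ and $c'$ differ exactly on
\[
y=j(e)[Y],\quad\text{where }Y=\{\alpha<\kappa\mid c(j(e(\alpha)))\neq g(e(\alpha))\}.
\]
By \eqref{strength} we have $Y\in N$, and so $y\in N$. Flipping the values of conditions on $y$ is thus an automorphism $\sigma$ of $j(\A)$ in $N$. Since $c$ is generic, $\sigma(p)\subseteq c$ for some $p\in A$. Then $p\subseteq c'$, as required.

It follows that $g'=\{p\in j(\A)\mid p\subseteq c'\}$ is an $N$-generic filter. Each $p\in g$ has size less than $\kappa$, so $j(p)=j[p]\subseteq c'$. Therefore $j$ lifts to
\[
j:W_\kappa=V[G_\kappa][g]\to N[g'].
\]

\subsection{Lifting $j$ through the remaining forcing}

By Lemma \ref{arithmetic}, $V'$ is a ${\leq}\kappa$-distributive extension of $W_\kappa$. By Fact \ref{lifting}, with $I=V_\kappa\times\kappa$ and $\Sigma=V_\theta\times\{\theta\}$, the embedding lifts in $V'$ to some $j:V'\to N'$. We have $j(f)(\kappa)=f(\kappa)<\theta$, and $(V')_\theta\subseteq N'$ by \eqref{strength}. This proves Lemma \ref{mainlemma}.\qed

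\subsection{Verifying that $\delta$ is Woodin}

This step combines the bounding argument of \cite{Dim} with the folklore argument for closed forcing given in \cite{Cody}. The model $V'$ is an extension of $V[G_\delta]$ by the ${<}\delta$-closed poset $\Q_\delta$. Work in $V[G_\delta]$, and suppose that $q\in\Q_\delta$ forces $\dot u:\delta\to\delta$. Choose a descending sequence $\langle q_\alpha\mid\alpha<\delta\rangle$ below $q$ and a function $u_0:\delta\to\delta$ such that $q_\alpha$ forces $\dot u\restrict\alpha=u_0\restrict\alpha$. Since $\P_\delta$ is $\delta$-c.c.\ by Fact \ref{easton}(1), some $f:\delta\to\delta$ in $V$ bounds $u_0$ pointwise. Let $\kappa$ be given by Lemma \ref{mainlemma} for $f$.

Consider any extension $V'$ of $V[G_\delta]$ by a $\Q_\delta$-generic filter containing $q_\kappa$. Let $u$ be the value of $\dot u$, and let $j:V'\to N'$ be as in Lemma \ref{mainlemma}. Below $\kappa$ we have $u\leq f$, so $\kappa$ is closed under $u$. By elementarity $j(u)\leq j(f)$ below $j(\kappa)$. In particular $j(u)(\kappa)\leq j(f)(\kappa)$, and so $(V')_{j(u)(\kappa)}\subseteq N'$.

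Thus $q_\kappa\leq q$ forces the instance of the definition of a Woodin cardinal for $\dot u$. By density, $\delta$ is Woodin in $V'$, and hence in $V[G]$. Together with Lemma \ref{arithmetic} this proves Theorem \ref{main}. Since $\P$ does not depend on $\delta$, it also proves Corollary \ref{global}.\qed

\section{Conclusion and an open question}

The reduced power was used only to produce the function $c$. Ben Shalom \cite{BenShalom} showed that Woodin's auxiliary forcing is unnecessary when one makes $2^\kappa=\kappa^{+\gamma}$ at a measurable $\kappa$, for a successor ordinal $\gamma<\kappa$. I do not know whether the reduced power can be omitted here for arbitrary $F$.

\begin{question}
Assume $\GCH$, and define $\P$ as above but with $\R_\gamma=\Add(\gamma,F(\gamma))$ for all regular $\gamma$. Must $\P$ preserve every Woodin cardinal closed under $F$?
\end{question}

\end{document}
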